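\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\intt}{\operatorname{int}}

\begin{document}

\title{Extremal functions for convex sets:\\ simplices, discs, and Chebyshev growth}
\author{Claude}
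\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a formula for the Siciak-Zaharjuta extremal function $V_K$ of an arbitrary compact convex set $K\subset\CC^d$. We show that the largest modulus at $z$ of a polynomial of degree $n$ bounded by one on $K$ lies between $\cosh(nV_K(z))$ and $\exp(nV_K(z))$, and that both bounds are sharp. For real convex bodies we obtain strong asymptotics and prove that Baran's Bernstein inequality is asymptotically exact.
\end{abstract}

\section{Introduction}

Write $\calP_n$ for the complex polynomials on $\CC^d$ of degree at most $n$. For a compact set $K\subset\CC^d$ with sup norm $\|\cdot\|_K$, put
\[
\Phi_{n,K}(z):=\sup\{|p(z)|\colon p\in\calP_n,\ \|p\|_K\le1\},\qquad
V_K(z):=\sup_{n\ge1}\tfrac1n\log\Phi_{n,K}(z).
\]
Then $V_K$ is the \emph{(Siciak-Zaharjuta) extremal function} of $K$, and the \emph{Bernstein-Walsh inequality} $\Phi_{n,K}\le e^{nV_K}$ holds by definition. In general $V_K$ determines $\Phi_{n,K}$ only up to a subexponential factor, which can be unbounded even when $d=1$ \cite{GH}. See \cite{ABL} for related quantities in several variables.

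Most of what is known explicitly concerns convex sets. Lundin \cite{lundin} found $V_K$ for symmetric convex bodies in $\RR^d$, and Baran \cite{baran:foliations} found it for the simplex. For convex sets in $\CC^d$, Lempert expressed $V_K$ through analytic discs with one pole (see \cite[Appendix]{momm} and \cite{LS}). Burns, Levenberg and Ma`u \cite{BLM} showed that for real bodies the discs are complexified ellipses. Ma`u \cite{mau} then proved that for a convex polytope $K\subset\RR^d$,
\begin{equation}\label{eqn:mau}
V_K(z)=\max\{V_S(z)\colon S\in\calS(K)\},
\end{equation}
where $\calS(K)$ consists of the simplices and strips bounded by facet hyperplanes of $K$.

Less is known in a fixed degree. For a real convex body and a \emph{real} point $z$, $\Phi_{n,K}(z)$ is a value of the Chebyshev polynomial $T_n$ (Rivlin and Shapiro \cite{RiSh}; see also \cite{RS}). R\'ev\'esz \cite{revesz} asked for an extension to complex points. This is delicate already for an interval \cite{yuditskii,BLO}. For a convex set in the plane, K\H{o}v\'ari and Pommerenke \cite{KP} proved that the Faber polynomials have norm at most $2$, which controls $\Phi_{n,K}$ at infinity.

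We extend (\ref{eqn:mau}) from real polytopes to all convex sets in $\CC^d$, and from $n$-th root growth to each individual degree.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $K\subset\CC^d$ be a compact convex set that lies in no complex hyperplane. Then for all $z\in\CC^d$ and $n\ge1$,
\begin{gather*}
\cosh V_K(z)=\max\{|\ell_1(z)|\colon(\ell_k)\in\calC(K)\},\\
\cosh\bigl(nV_K(z)\bigr)\le\Phi_{n,K}(z)\le\exp\bigl(nV_K(z)\bigr).
\end{gather*}
\end{theorem*}

Here $\calC(K)$ is the set of sequences $\ell_1,\ell_2,\ldots$ in $\calP_1$ whose values at each point of $K$ are the moments of a probability measure on the unit circle. So the simplex of probability measures on the circle takes over the role of the simplices in (\ref{eqn:mau}).

In particular, the Bernstein-Walsh inequality is sharp within a factor $2$, whatever the convex set, the point, the degree and the dimension. Both bounds are attained for every $n$ and every value of $V_K(z)$. Among polynomially convex sets, the lower bound holds only for the convex ones (Remark \ref{rem:sharp}).

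In Section \ref{sec:cara} we introduce the class $\calC(K)$.

In Section \ref{sec:recursion} we construct the polynomials that give the lower bound. They are obtained by alternating a reflection with multiplication by a Blaschke factor. The idea of alternating reflections with phase changes comes from amplitude amplification in quantum computing \cite{BHMT}.

In Section \ref{sec:discs} we obtain a matching analytic disc from the Hahn-Banach theorem, and prove the main theorem. Duality of this kind was used by Royden and Wong \cite{RW} for complex geodesics. The argument reproves Lempert's formula for compact convex sets.

In Section \ref{sec:simplices} we specialize to a real convex body. There the maximum is attained by a supporting simplex or strip, and (\ref{eqn:mau}) is the case of a polytope. We also show that for $n\ge2$ the lower bound is an equality exactly at the real points.

In Section \ref{sec:asymptotics} we determine the behaviour of $\Phi_{n,K}e^{-nV_K}$ for two classes of bodies.

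\begin{theorem*}[Theorem \ref{thm:asymp}]
Let $K\subset\RR^d$ be a strictly convex body or a simplex, and let $z\in\CC^d\setminus K$. Then either $\Phi_{n,K}(z)e^{-nV_K(z)}\to1$, or there is a real affine function $l$ with $l(K)=[-1,1]$ and $\Phi_{n,K}(z)=\Phi_{n,[-1,1]}(l(z))$ for all $n$.
\end{theorem*}

For other real bodies we get the same conclusion except at certain points where a slab computes $V_K$. We do not determine the limit at those points, nor for general convex sets in $\CC^d$.

In Section \ref{sec:bernstein} we turn to derivatives. For $x\in\intt K$, $y\in\RR^d$ and real $p\in\calP_n$ with $\|p\|_K\le1$, Baran \cite{baran:bernstein} proved
\begin{equation}\label{eqn:baran}
|D_yp(x)|\le n\,\delta_B(x,y)\sqrt{1-p(x)^2},\qquad
\delta_B(x,y):=\lim_{t\to0^+}\frac{V_K(x+ity)}{t}.
\end{equation}
The existence of the limit for all convex bodies is due to Burns, Levenberg, Ma`u and R\'ev\'esz \cite{BLMR}. The inequality is known to be sharp for symmetric bodies. We remove the symmetry.

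\begin{theorem*}[Theorem \ref{thm:bernstein}]
Let $K\subset\RR^d$ be a convex body, $x\in\intt K$ and $y\in\RR^d$. For each $n$ there is a real $p\in\calP_n$ with $\|p\|_K\le1$, $p(x)=0$ and
\[
D_yp(x)\ge\Bigl(n-2-\frac{\pi}{\sqrt{2(1-\alpha(K,x))}}\Bigr)\delta_B(x,y).
\]
\end{theorem*}

Here $\alpha(K,x)<1$ is the generalized Minkowski functional. R\'ev\'esz \cite{revesz} observed that a conjecture of Baran on the equilibrium measure and a conjecture of R\'ev\'esz and Sarantopoulos on gradients cannot both hold. We deduce that the first is true and the second false, and we find the best constant in the second (Corollary \ref{cor:conj}).

\section{Affine families of Carath\'eodory functions}\label{sec:cara}

Let $\Delta$ be the open unit disc and $\TT$ its boundary. For $s\ge1$ put $h(s)=s+\sqrt{s^2-1}$, so that $T_n(s)=\cosh(n\log h(s))$.

In Sections \ref{sec:cara}--\ref{sec:discs}, $K\subset\CC^d$ is compact and convex and lies in no complex hyperplane. Thus $\|\cdot\|_K$ is a norm on $\calP_1$. The last assumption loses nothing: otherwise we work in the complex affine hull of $K$, off which $\Phi_{n,K}=V_K=+\infty$.

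\begin{definition}\rm
$\calC(K)$ is the set of sequences $(\ell_k)_{k\ge1}$ in $\calP_1$ such that, for each $x\in K$, the series
\[
F(t,x)=1+2\sum_{k\ge1}\ell_k(x)t^k
\]
converges and has nonnegative real part for $t\in\Delta$.
\end{definition}

By Herglotz's theorem, this means that for each $x\in K$ there is a probability measure $\nu_x$ on $\TT$, necessarily unique, with
\begin{equation}\label{eqn:moments}
\ell_k(x)=\int\tau^k\,d\nu_x(\tau),\qquad k\ge1.
\end{equation}
In particular $\|\ell_k\|_K\le1$. Hence $\calC(K)$ is compact under termwise convergence, and we may define
\[
N_K(z):=\max\{|\ell_1(z)|\colon(\ell_k)\in\calC(K)\}.
\]
The sequence $\ell_k\equiv1$ shows that $N_K\ge1$. Replacing $\ell_k$ by $e^{ik\theta}\ell_k$, we can always find a maximizer with $\ell_1(z)=N_K(z)$.

\begin{example*}\rm
Let $K=\overline\Delta\subset\CC$ and $0<a<1$. The function
\[
F(t,x)=\frac{1+at}{1-at}+\frac{(1-a^2)\,tx}{(1-at)^2}
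\]
has nonnegative real part on $\overline\Delta\times K$, and $\ell_1(x)=a+\frac12(1-a^2)x$. At $z=1/a$ we get $\ell_1(z)=\frac12(z+1/z)=\cosh V_K(z)$.
\end{example*}

\section{A Chebyshev recursion}\label{sec:recursion}

\begin{proposition}\label{prop:lower}
Let $(\ell_k)\in\calC(K)$ and $z\in\CC^d$ satisfy $\ell_1(z)=N\ge1$. For each $n\ge1$ there is $p_n\in\calP_n$ with $\|p_n\|_K\le1$ and $p_n(z)=T_n(N)$.
\end{proposition}

\begin{proof}
Let $\calO$ be the space of functions holomorphic near $\overline\Delta$. For $\phi=\sum a_k\tau^k\in\calO$ and $x\in\CC^d$ put
\[
\Lambda_x\phi:=a_0+\sum_{k\ge1}a_k\ell_k(x).
\]
The series converges absolutely in $\calP_1$, so $\Lambda_x\phi$ is affine in $x$. For $x\in K$ we have $\Lambda_x\phi=\int\phi\,d\nu_x$, by (\ref{eqn:moments}). At $z$ we use only that $\Lambda_z(a_0+a_1\tau)=a_0+a_1N$.

Let $U_{-1}=0$, $U_0=1$ and $U_{n+1}=2NU_n-U_{n-1}$; these are the values at $N$ of the Chebyshev polynomials of the second kind. For $n\geq0$ we have $0\le U_{n-1}<U_n$ and $NU_n-U_{n-1}=T_{n+1}(N)$. Hence
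\[
B_n(\tau):=\frac{U_n\tau-U_{n-1}}{U_n-U_{n-1}\tau}
\]
belongs to $\calO$ and has modulus one on $\TT$. Starting from $q_0=1$, define
\[
p_{n+1}(x):=\Lambda_x\bigl(B_n\,q_n(\cdot,x)\bigr),\qquad
q_{n+1}(\tau,x):=2p_{n+1}(x)-B_n(\tau)q_n(\tau,x).
\]
By induction, $q_n$ is a polynomial in $x$ of degree at most $n$ with coefficients in $\calO$, and $p_{n+1}\in\calP_{n+1}$.

Let $x\in K$. Multiplication by $B_n$ and the reflection $g\mapsto2\int g\,d\nu_x-g$ are both isometries of $L^2(\nu_x)$. Therefore
\begin{equation}\label{eqn:unit}
\int|q_n(\tau,x)|^2\,d\nu_x(\tau)=1\qquad(x\in K),
\end{equation}
and $|p_{n+1}(x)|\le1$ by the Cauchy-Schwarz inequality.

At the point $z$ we claim that
\begin{equation}\label{eqn:qz}
q_n(\tau,z)=U_n-U_{n-1}\tau.
\end{equation}
This is true for $n=0$. If it holds for $n$, then $B_nq_n(\cdot,z)=U_n\tau-U_{n-1}$. So $p_{n+1}(z)=NU_n-U_{n-1}=T_{n+1}(N)$, and
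\[
q_{n+1}(\tau,z)=2NU_n-2U_{n-1}-U_n\tau+U_{n-1}=U_{n+1}-U_n\tau.
\]
This proves (\ref{eqn:qz}) and the proposition.
\end{proof}

\section{The extremal function of a convex set}\label{sec:discs}

\begin{proposition}\label{prop:disc}
Let $z\in\CC^d$, $N\ge N_K(z)$, $N>1$ and $R=h(N)$. There is a map
\[
f(\zeta)=c\zeta+g(1/\zeta),\qquad c\in\CC^d,\quad g\in H^\infty(\Delta,\CC^d),
\]
such that $f(R)=z$ and $f(\zeta)\in K$ for almost every $\zeta\in\TT$.
\end{proposition}

\begin{proof}
Let $Y$ be the real vector space of functions on $\TT\times K$ of the form
\[
y(t,x)=s+2\Re\sum_{k=1}^M\ell_k(x)t^k\qquad(s\in\RR,\ \ell_k\in\calP_1,\ M\ge1).
\]
The function $y$ determines $s$ and the $\ell_k$, so we may define $L(y):=Ns-\Re\ell_1(z)$.

Suppose $y\ge0$. Then $s\ge0$, and for $\eps>0$ the sequence $(\ell_k/(s+\eps))$, continued by zeros, lies in $\calC(K)$ by the maximum principle. So $|\ell_1(z)|\le(s+\eps)N$ for all $\eps>0$, and $L(y)\ge0$.

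Thus $L$ is positive on a space containing the constants, and $\|L\|=L(1)=N$. By the theorems of Hahn-Banach and Riesz, $L$ is represented by a positive measure $\mu$ of mass $N$ on $\TT\times K$. Testing with $\Re(\ell t^k)$ and $\Re(i\ell t^k)$ gives
\begin{equation}\label{eqn:mu}
-2\int\ell(x)t^k\,d\mu=\begin{cases}\ell(z),&k=1,\\0,&k\ge2,\end{cases}\qquad\ell\in\calP_1.
\end{equation}
Taking $\ell=1$ shows that the marginal of $\mu$ on $\TT$ is $(N-\Re t)\,d\omega(t)$, where $\omega$ is normalized arclength. Let $X(t)$ be the conditional mean of $x$ given $t$. Since $K$ is closed and convex, $X(t)\in K$ almost everywhere. On $\TT$ put
\[
G(t):=-2t(N-\Re t)X(t)=(1-2Nt+t^2)X(t).
\]
Applied to the coordinate functions, (\ref{eqn:mu}) says that $\int G\,d\omega=z$ and $\int t^kG\,d\omega=0$ for $k\ge1$. Hence $G\in H^\infty(\Delta,\CC^d)$ and $G(0)=z$.

With $r=1/R$ we have $1-2Nt+t^2=(t-r)(t-R)$. So $X$ extends meromorphically to $\Delta$, with $(t-r)X$ bounded and $X(0)=z$. The automorphism $\varphi(w)=(r-w)/(1-rw)$ of $\Delta$ exchanges $0$ and $r$. Therefore $f(\zeta):=X(\varphi(1/\zeta))$ has the required properties.
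\end{proof}

\begin{theorem}\label{thm:main}
For all $z\in\CC^d$ and $n\ge1$, we have $\cosh V_K(z)=N_K(z)$ and
\begin{equation}\label{eqn:main}
\cosh\bigl(nV_K(z)\bigr)\le\Phi_{n,K}(z)\le\exp\bigl(nV_K(z)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Take $N>N_K(z)$, and $f$ as in Proposition \ref{prop:disc}. If $p\in\calP_n$, then $w^np(f(1/w))$ is in $H^\infty(\Delta)$ and its boundary values are bounded by $\|p\|_K$. At $w=1/R$ this gives $|p(z)|\le h(N)^n\|p\|_K$. Let $N$ decrease to $N_K(z)$ and use Proposition \ref{prop:lower}:
\[
\tfrac12h(N_K(z))^n\le T_n(N_K(z))\le\Phi_{n,K}(z)\le h(N_K(z))^n.
\]
Taking $n$-th roots gives $V_K(z)=\log h(N_K(z))$, and (\ref{eqn:main}) follows.
\end{proof}

If $z\notin K$, choose $l\in\calP_1$ with $\Re l\le0$ on $K$ and $\Re l(z)>0$. The polynomials $1+\eps l$ show that $\Phi_{1,K}(z)>1$. So $N_K(z)>1$, and Proposition \ref{prop:disc} applies with $R=e^{V_K(z)}$.

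Recall the Robin function $\rho_K(c)=\limsup_{|s|\to\infty}(V_K(sc)-\log|s|)$. For $p\in\calP_n$, let $\hat p$ be its homogeneous part of degree $n$.

\begin{corollary}
The function $\cosh V_K$ is convex on $\CC^d$. For $c\ne0$ and $n\ge1$,
\[
\tfrac12e^{n\rho_K(c)}\le\max\{|\hat p(c)|\colon p\in\calP_n,\ \|p\|_K\le1\}\le e^{n\rho_K(c)}.
\]
\end{corollary}

\begin{proof}
The function $N_K$ is a maximum of moduli of affine functions, hence convex. Since $\Phi_{n,K}$ is finite, $\|\cdot\|_K$ is a norm on $\calP_n$. So $|s|^{-n}\Phi_{n,K}(sc)$ tends to the displayed maximum as $|s|\to\infty$. Now apply (\ref{eqn:main}).
\end{proof}

For $d=1$ this says that some monic polynomial of degree $n$ has norm at most $2\operatorname{cap}(K)^n$, which is the bound that follows from \cite{KP}.

\begin{remark}\label{rem:sharp}\rm
Let $K$ be the unit ball of $\RR^d$, $d\ge2$, and let $t\ge0$. At $(\cosh t,0,\ldots,0)$ we have $V_K=t$, and the left side of (\ref{eqn:main}) is attained (Proposition \ref{prop:equality}). The point $(\cosh t,-i\sinh t,0,\ldots,0)$ lies on the complexified unit circle at $\zeta=e^t$, so $V_K\le t$ there. The polynomial $(z_1+iz_2)^n$ equals $e^{nt}$ at this point, so $V_K=t$ and the right side is attained. Thus no better bounds depending only on $n$ and $V_K(z)$ exist.

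Convexity is also necessary. For any compact $K$ we have $\Phi_{1,K}=1$ on the convex hull of $K$. If $\cosh V_K\le\Phi_{1,K}$, then $V_K=0$ there, so the polynomial hull of $K$ equals its convex hull.
\end{remark}

\section{Simplices, strips, and ellipses}\label{sec:simplices}

From now on $K\subset\RR^d$ is a convex body, that is, a compact convex set with nonempty interior.

\begin{definition}\rm
A \emph{partition} on $K$ is a finite family $(\lambda_j)$ of real affine functions that are nonnegative on $K$ and satisfy $\sum\lambda_j\equiv1$.
\end{definition}

Suppose that a partition $\lambda_0,\ldots,\lambda_k$, $k\ge1$, is linearly independent. Then it maps $\RR^d$ onto the hyperplane of $\RR^{k+1}$ where the coordinates sum to one. So $S=\{\lambda_0\ge0,\ldots,\lambda_k\ge0\}$ is a simplex if $k=d$, and otherwise a strip whose cross-section is a $k$-simplex. The $\lambda_j$ are its barycentric coordinates, and $\cosh V_S=\sum|\lambda_j|$ (see \cite[Sections 5 and 6]{mau}). We say that $S$ \emph{supports} $K$ if each $\lambda_j$ vanishes somewhere on $K$.

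An \emph{extremal ellipse through} $z\in\CC^d\setminus K$ is a map
\[
f(\zeta)=a+c\zeta+\bar c/\zeta\qquad(a\in\RR^d,\ c\in\CC^d)
\]
with $f(\TT)\subset K$ and $f(R)=z$, where $R=e^{V_K(z)}$. It is \emph{degenerate} if $f(\TT)$ is a segment. The map of Proposition \ref{prop:disc} with this $R$ is real on $\TT$, so comparing Fourier coefficients shows that it has this form. This recovers the existence theorem of \cite{BLM}.

\begin{lemma}\label{lem:reduce}
Let $\Psi$ be a real function on the cone of real affine functions nonnegative on $K$, with $\Psi(s\lambda)=s\Psi(\lambda)$ for $s\ge0$. From any partition $(\lambda_j)$ we can obtain a linearly independent one, by rescaling and discarding terms, without decreasing $\sum\Psi(\lambda_j)$. If $\Psi$ is continuous, this sum attains its maximum over all partitions.
\end{lemma}

\begin{proof}
Discard the zero terms, and suppose that $\sum s_j\lambda_j=0$ is a nontrivial relation. Evaluation at an interior point shows that the $s_j$ take both signs. We may assume $\sum s_j\Psi(\lambda_j)\ge0$. With $t=-1/\min s_j$, the partition $((1+ts_j)\lambda_j)$ has fewer nonzero terms and no smaller sum. Repeat until no relation is left. At most $d+1$ terms remain, and the partitions with $d+1$ terms (zeros allowed) form a compact set.
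\end{proof}

\begin{theorem}\label{thm:simplices}
Let $z\in\CC^d\setminus K$.
\begin{enumerate}[(i)]
\item $\cosh V_K(z)=\max\sum_j|\lambda_j(z)|$, the maximum being over all partitions on $K$.
\item If $(\lambda_j)$ is a maximizing partition and $f$ is an extremal ellipse through $z$, then
\begin{equation}\label{eqn:contact}
\lambda_j(f(e^{i\theta}))=m_j\bigl(1-\cos(\theta-\theta_j)\bigr),
\end{equation}
where $\theta_j\in\RR$, $m_j\ge0$, $\sum m_j=1$ and $\sum m_je^{i\theta_j}=0$.
\item There is a supporting simplex or strip $S$ with $V_K(z)=V_S(z)$. For each $n$ there is $p\in\calP_n$ with $|p|\le1$ on all of $S$ and $p(z)=\cosh(nV_K(z))$. If $K$ is a polytope, then $S$ can be chosen so that it is bounded by facet hyperplanes of $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=N_K(z)=\cosh V_K(z)>1$.

(i) Given a partition, choose $\tau_j\in\TT$ with $\tau_j\lambda_j(z)=|\lambda_j(z)|$. The measures
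\begin{equation}\label{eqn:atomic}
\nu_x=\sum_j\lambda_j(x)\delta_{\tau_j}
\end{equation}
define an element of $\calC(K)$ with $\ell_1(z)=\sum|\lambda_j(z)|$. So this sum is at most $N$.

Conversely, let $(\ell_k)\in\calC(K)$. A measure on $\TT$ is determined by its moments, so $x\mapsto\nu_x$ is affine on $K$. Divide $\TT$ into disjoint arcs $I_j$ of length at most $\eps$, and pick $\tau_j\in I_j$. The functions $\lambda_j(x)=\nu_x(I_j)$ extend to a partition, and $\|\ell_1-\sum\tau_j\lambda_j\|_K\le\eps$. Hence $|\ell_1(z)|\le\sum|\lambda_j(z)|+\eps\Phi_{1,K}(z)$. Let $\eps\to0$. The supremum is attained by Lemma \ref{lem:reduce}.

(ii) Write $\lambda_j(f(e^{i\theta}))=m_j+\beta_j\cos\theta+\gamma_j\sin\theta$. This is nonnegative, so $m_j\ge(\beta_j^2+\gamma_j^2)^{1/2}$. Also $\lambda_j(z)=m_j+N\beta_j-i\gamma_j\sqrt{N^2-1}$, whence
\begin{equation}\label{eqn:identity}
(Nm_j+\beta_j)^2-|\lambda_j(z)|^2=(N^2-1)(m_j^2-\beta_j^2-\gamma_j^2).
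\end{equation}
So $|\lambda_j(z)|\le Nm_j+\beta_j$. Since $\sum m_j=1$ and $\sum\beta_j=\sum\gamma_j=0$, both sides of this inequality sum to $N$. Equality therefore holds for each $j$, which gives (\ref{eqn:contact}).

(iii) By Lemma \ref{lem:reduce}, take a linearly independent maximizing partition. It has at least two terms because $N>1$. The corresponding $S$ supports $K$, since $\lambda_j$ vanishes at $f(e^{i\theta_j})$. The measures (\ref{eqn:atomic}) are probability measures for all $x\in S$, so the polynomials of Proposition \ref{prop:lower} are bounded by one on $S$.

If $K$ is a polytope, each $\lambda_j$ is a nonnegative combination of the affine functions defining the facets, by Farkas' lemma. Splitting $\lambda_j$ accordingly does not decrease the sum in (i). Now apply Lemma \ref{lem:reduce}.
\end{proof}

For a polytope $K=\{l_1\ge0,\ldots,l_M\ge0\}$, the proof shows that (\ref{eqn:mau}) amounts to the linear program
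\[
\cosh V_K(z)=\max\Bigl\{\sum s_i|l_i(z)|\colon s_i\ge0,\ \sum s_il_i\equiv1\Bigr\}.
\]
The reduction to triangles and strips for planar bodies was noted in \cite[Section 3]{BLMR}; see also \cite{piazzon}.

\begin{proposition}\label{prop:equality}
Let $n\ge2$. Then $\Phi_{n,K}(z)=\cosh(nV_K(z))$ if and only if $z\in\RR^d$. At real points equality also holds for $n=1$.
\end{proposition}

\begin{proof}
We may assume $z\notin K$; put $N=N_K(z)$. Let $z$ be real. An extremal ellipse through $z$ then has $c\in\RR^d$. So $K$ contains the segment $a+2c[-1,1]$, and $z=a+2cN$. Chebyshev's inequality, applied to the polynomials $s\mapsto\Re(e^{i\theta}p(a+2cs))$, gives $\Phi_{n,K}(z)\le T_n(N)$. This case is the theorem of \cite{RiSh,RS}.

Now let $z\notin\RR^d$, and take a maximizing partition. Suppose first that some $\lambda_j(z)$ is not real. Form $q_{n-1}$ from the measures (\ref{eqn:atomic}), and put
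\[
P(x)=\sum_j\eta_j\lambda_j(x)q_{n-1}(\tau_j,x),\qquad|\eta_j|=1.
\]
Then $P\in\calP_n$, and $\|P\|_K\le1$ by (\ref{eqn:unit}). By (\ref{eqn:qz}), a suitable choice of the $\eta_j$ gives
\[
P(z)=\sum|\lambda_j(z)|\,|U_{n-1}-U_{n-2}\tau_j|
>\sum|\lambda_j(z)|\,(U_{n-1}-U_{n-2}\Re\tau_j).
\]
The inequality is strict because $U_{n-2}>0$. The last sum is $NU_{n-1}-U_{n-2}=T_n(N)$.

If every $\lambda_j(z)$ is real, then $l=\sum\operatorname{sign}(\lambda_j(z))\lambda_j$ is real, with $\|l\|_K\le1$ and $l(z)=N$. Choose a real affine $g$ with $\Im g(z)=-1$. Then $P=T_n(l)+i\eps g$ has $\|P\|_K\le1+O(\eps^2)$ and $\Re P(z)=T_n(N)+\eps$. So the inequality is strict in this case too.
\end{proof}

\section{Strong asymptotics}\label{sec:asymptotics}

Call $z\in\CC^d\setminus K$ a \emph{slab point} if the maximum in Theorem \ref{thm:simplices}(i) is attained by a partition with two terms.

\begin{theorem}\label{thm:asymp}
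Let $f$ be an extremal ellipse through $z\in\CC^d\setminus K$.
\begin{enumerate}[(i)]
\item If $f$ is degenerate, then $z$ is a slab point, and there is a real affine $l$ with $l(K)=[-1,1]$ and $\Phi_{n,K}(z)=\Phi_{n,[-1,1]}(l(z))$ for all $n$.
\item Suppose $f$ is not degenerate. If $z$ is not a slab point, or $K$ is a simplex, or $K$ is strictly convex, then
\[
\lim_{n\to\infty}\Phi_{n,K}(z)\,e^{-nV_K(z)}=1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $R=e^{V_K(z)}$. Take a maximizing partition; if $K$ is a simplex, take its barycentric coordinates. In (\ref{eqn:contact}), add together the terms that have the same $e^{i\theta_j}$, and add those with $m_j=0$ to any other term. This gives a partition $\lambda_0,\ldots,\lambda_k$, $k\geq1$, satisfying (\ref{eqn:contact}) with positive $m_j$ and distinct $e^{i\theta_j}$. It is still maximizing, by (\ref{eqn:identity}).

If $k\ge2$, the functions (\ref{eqn:contact}) span $1,\cos\theta,\sin\theta$, so $f$ is not degenerate. If $k=1$, then $z$ is a slab point, and $l=\lambda_1-\lambda_0$ satisfies $l(f(e^{i\theta}))=\cos(\theta-\theta_0)$ and $l(K)=[-1,1]$. For a simplex, $k=1$ makes every barycentric coordinate of $f$ an affine function of $\cos(\theta-\theta_0)$, so $f$ is degenerate.

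In case (i) we therefore have $k=1$ and $f(e^{i\theta})=a+b\cos(\theta-\theta_0)$. The map $l$ sends $K$ to $[-1,1]$, and $s\mapsto a+bs$ sends $[-1,1]$ into $K$ and $l(z)$ to $z$. Composing polynomials with these two maps proves (i).

For (ii), by (\ref{eqn:main}) we need only a lower bound. Fix $\eps\in(0,1)$. Two cases remain.

\medskip\noindent\textbf{Case 1: $k\ge2$.}
Define $v\in\CC^{k+1}$ by $v_j=i\sqrt{2m_j}\,e^{i\theta_j/2}$. Then $\sum v_j^2=0$ and $\sum|v_j|^2=2$, so $\Re v$ and $\Im v$ are orthonormal. Hence $|u\cdot v|\le1$ for real unit vectors $u$, where $u\cdot v=\sum u_jv_j$. Equality holds exactly on the great circle
\[
u(\theta)=\cos\tfrac\theta2\,\Re v+\sin\tfrac\theta2\,\Im v,\qquad
u_j(\theta)=\sqrt{2m_j}\,\sin\tfrac{\theta-\theta_j}2.
\]
Note that $u(\theta)\cdot v=e^{i\theta/2}$ and $u_j(\theta)^2=\lambda_j(f(e^{i\theta}))$.

Choose a polynomial $\psi$ with $|\psi|\le1$ on $\TT$, with $\psi(e^{-i\theta_j})=0$ for all $j$, and with $|\psi(1/R)|>1-\eps$. To get one, start from
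\[
\prod_j\frac{1-e^{i\theta_j}w}{1+\delta-e^{i\theta_j}w}
\]
with $\delta>0$ small, replace the reciprocal of the denominator by a Taylor polynomial, and rescale. For $n\ge\deg\psi$ put $G_n(w)=w^n\psi(1/w)$ and
\[
Q_n(u)=\sum_\eta G_n\bigl((\eta u\cdot v)^2\bigr).
\]
Here $\eta$ runs over the sign vectors in $\{\pm1\}^{k+1}$ with $\eta_0=1$, and $\eta u=(\eta_ju_j)$. The polynomial $Q_n$ has degree at most $2n$ and is even in each variable. Substituting $\lambda_j$ for $u_j^2$ therefore gives $p_n\in\calP_n$, and
\[
\|p_n\|_K\le\max_{u\in\RR^{k+1},\,|u|=1}\ \sum_\eta\bigl|G_n\bigl((\eta u\cdot v)^2\bigr)\bigr|.
\]

The last sum decreases with $n$. A term survives in the limit only if $\eta u=u(\theta)$ for some $\theta$, and it then contributes $|\psi(e^{-i\theta})|\le1$. Suppose $\eta u=u(\theta)$ and $\eta'u=u(\theta')$ with $\eta\ne\eta'$. The functions (\ref{eqn:contact}) agree at $\theta$ and $\theta'$, so $e^{i\theta}=e^{i\theta'}$ and $\eta'u=\pm\eta u$. Since $\eta'\ne\pm\eta$, some $u_j$ is zero. Then $e^{i\theta}=e^{i\theta_j}$, and the contributions vanish. So the limit is at most $1$ at every $u$, and Dini's theorem gives $\limsup\|p_n\|_K\le1$.

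To evaluate $p_n(z)$, take $u=u(-i\log R)$. Then
\[
\eta u\cdot v=\sum_j\eta_jm_j\bigl(R^{1/2}-e^{i\theta_j}R^{-1/2}\bigr).
\]
This equals $R^{1/2}$ when all $\eta_j=1$. Otherwise, let $\mu\in(0,\frac12]$ be the smaller of the total weights $\sum m_j$ of the two sign classes. Then $|\sum\eta_jm_j|=1-2\mu$. Also $|\sum\eta_jm_je^{i\theta_j}|\le2\mu$, because $\sum m_je^{i\theta_j}=0$. So
\[
|\eta u\cdot v|\le(1-2\mu)R^{1/2}+2\mu R^{-1/2}<R^{1/2}.
\]
Hence $R^{-n}p_n(z)\to\psi(1/R)$. Since $\eps$ was arbitrary, the limit in (ii) is $1$.

\medskip\noindent\textbf{Case 2: $k=1$ and $K$ is strictly convex.}
After rotating $\zeta$, we have $l(f(e^{i\theta}))=\cos\theta$ and $z=f(1/w_0)$ with $|w_0|=1/R$. As $f$ is not degenerate, there is a real affine $\sigma$ with $\sigma(f(e^{i\theta}))=\sin\theta$. By strict convexity, $f(\pm1)$ are the only points of $K$ where $l=\pm1$, and $\sigma$ vanishes at both. So for some constant $C$,
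\[
|\sigma|\le\eps+C\sqrt{1-l^2}\quad\hbox{on }K.
\]
Choose $M\equiv1\pmod4$ so large that $\kappa:=\sin(\pi/2M)$ satisfies $\kappa C\le\frac12$. Then $T_M$ is odd and $T_M(\kappa)=1$. Put $\delta=8\kappa\eps$, so that $M\delta\le4\pi\eps$. Let $\psi(w)=(1-w^2)^M\phi(w)$, where $\phi$ is a polynomial with
\[
1-\eps\le|\phi(w)|\,|1+\delta-w^2|^M\le1\quad\hbox{on }\overline\Delta.
\]
Then
\begin{equation}\label{eqn:psi}
|\psi(e^{\pm i\theta})|\le\min\{1,2|\sin\theta|/\delta\}^M,\qquad
|\psi(w_0)|\ge(1-\eps)e^{-4\pi\eps/(1-R^{-2})}.
\end{equation}
For $n\ge\deg\psi$ define
\[
H_n(w,\sigma)=\tfrac12w^{-n}\psi(w)\Bigl(1+T_M\Bigl(\frac{2i\kappa\sigma w}{1-w^2}\Bigr)\Bigr).
\]
The coefficient of $\sigma^j$ is a Laurent polynomial in $w$ with exponents in $[j-n,0]$. So $H_n(w,\sigma)+H_n(1/w,\sigma)$ is a polynomial of total degree at most $n$ in $\frac12(w+1/w)$ and $\sigma$. Substituting the affine functions $l$ and $\sigma$ for these variables gives $p_n\in\calP_n$.

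Take a point of $K$ where $l=\cos\theta$ and $\sin\theta\ne0$. At $w=e^{\mp i\theta}$ the argument of $T_M$ is $\pm s$, where $s=\kappa\sigma/\sin\theta$. Thus
\[
|p_n|\le\max_\pm|\psi(e^{\pm i\theta})|\cdot\max\{1,|T_M(s)|\}.
\]
We have $|s|\le\kappa\eps/|\sin\theta|+\frac12$. If $|s|>1$, this forces $|s|\le2\kappa\eps/|\sin\theta|$, and then
\[
|T_M(s)|\le(2|s|)^M\le\bigl(\delta/(2|\sin\theta|)\bigr)^M.
\]
By (\ref{eqn:psi}) and continuity, $\|p_n\|_K\le1$.

At $z$ we may take $w=w_0$, and the two arguments of $T_M$ are $\pm\kappa$. So $p_n(z)=w_0^{-n}\psi(w_0)$. The second estimate in (\ref{eqn:psi}) finishes the proof, as $\eps$ was arbitrary.
\end{proof}

The one-variable problem in case (i) was studied by Yuditskii \cite{yuditskii}. For instance, the ratio tends to $\frac12$ at real points. It equals $\frac12(1+R^{-2})$ when $l(z)$ is purely imaginary \cite{BLO}.

\section{Bernstein's inequality}\label{sec:bernstein}

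Fix $x\in\intt K$ and $y\in\RR^d\setminus\{0\}$. Let $\hat\lambda$ denote the linear part of an affine function $\lambda$.

\begin{lemma}\label{lem:metric}
We have $\delta_B(x,y)^2=\max\sum_j\hat\lambda_j(y)^2/\lambda_j(x)$, the maximum being over partitions on $K$ with nonzero terms.
\end{lemma}

\begin{proof}
Choose $C$ with $x\pm y/C\in K$. Then $|\hat\lambda(y)|\le C\lambda(x)$ whenever $\lambda\ge0$ on $K$. So $\hat\lambda(y)^2/\lambda(x)$ extends continuously by $0$ at $\lambda=0$, and the maximum exists by Lemma \ref{lem:reduce}. Call it $\delta^2$. Uniformly in $\lambda$,
\[
|\lambda(x+ity)|=\lambda(x)+\frac{t^2\hat\lambda(y)^2}{2\lambda(x)}+O(t^4\lambda(x)).
\]
Theorem \ref{thm:simplices}(i) now gives $\cosh V_K(x+ity)=1+\frac12t^2\delta^2+O(t^4)$.
\end{proof}

The \emph{generalized Minkowski functional} is
\[
\alpha(K,x):=\max\{|l(x)|\colon l\hbox{ real affine},\ l(K)=[-1,1]\}.
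\]

\begin{theorem}\label{thm:bernstein}
For each $n\ge1$ there is a real $p\in\calP_n$ with $\|p\|_K\le1$, $p(x)=0$ and
\[
D_yp(x)\ge\Bigl(n-2-\frac{\pi}{\sqrt{2(1-\alpha(K,x))}}\Bigr)\delta_B(x,y).
\]
\end{theorem}

\begin{proof}
Put $\delta=\delta_B(x,y)>0$ and $\beta=\frac12(1-\alpha(K,x))$. Take a maximizing partition in Lemma \ref{lem:metric}. For a vector $g=(g_j)$ and $\xi\in\RR^d$, write $\langle g\rangle_\xi=\sum\lambda_j(\xi)g_j$. Products of vectors are taken coordinatewise. Let
\[
e_j=\frac{\hat\lambda_j(y)}{\delta\lambda_j(x)},\qquad v_j=\frac{1+ie_j}{\sqrt2},\qquad
L(\xi)=\langle|v|^2\rangle_\xi.
\]
Then $\langle e\rangle_x=0$, $\langle e^2\rangle_x=1$ and $L(x)=1$.

We first bound $L$. The function $\lambda=\lambda_j/\max_K\lambda_j$ satisfies $\lambda(x)\ge\beta$. Since $(\lambda,1-\lambda)$ is a partition, $\hat\lambda(y)^2\le\delta^2\lambda(x)$. Hence $e_j^2\le1/\lambda(x)\le1/\beta$, and $0\le L\le1/\beta$ on $K$.

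Let $M$ be the least odd integer with $M\ge\pi/(2\sqrt\beta)$, and put $\kappa=\sin(\pi/2M)\le\sqrt\beta$. Define a polynomial $A$ of degree $M-1$ by $tA(t)=T_M(\kappa\sqrt t)^2$. Then $A(1)=1$ and $|A(L)|\,L\le1$ on $K$. Since $M<2+\pi/(2\sqrt\beta)$, it suffices to achieve $D_yp(x)=(n-M)\delta$ when $n\ge M$; for $n<M$ we can take $p=0$.

As in Section \ref{sec:recursion}, combine a phase change with a reflection:
\[
W_\xi g:=2\langle Bg\rangle_\xi-Bg,\qquad B_j=\bar v_j/v_j.
\]
The operator $W_\xi$ is affine in $\xi$, and for $\xi\in K$ it preserves $\langle|g|^2\rangle_\xi$. At $\xi=x$ we have $W_xv=\sqrt2-\bar v=v$, and therefore $\langle\bar v\,W_xg\rangle_x=\langle\bar vg\rangle_x$ for all $g$. The derivative $\dot W$ of $W_\xi$ in the direction $y$ sends $v$ to the constant vector $2\delta\langle e\bar v\rangle_x=-i\sqrt2\,\delta$. So $\langle\bar v\,\dot Wv\rangle_x=-i\delta$.

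With $k=n-M$, let
\[
P(\xi)=A(L(\xi))\,\langle\bar v\,W_\xi^kv\rangle_\xi.
\]
Then $\deg P\le(M-1)+(k+1)=n$ and $P(x)=1$. By the Cauchy-Schwarz inequality, $|P|\le|A(L)|\,L\le1$ on $K$. Differentiating $W_\xi^k$ produces $k$ terms, each contributing $-i\delta$, so
\[
D_yP(x)=D_y\bigl(LA(L)\bigr)(x)-ik\delta.
\]
The first term is real. Hence $p=-\Im P$, viewed as a polynomial on $\RR^d$, has the required properties.
\end{proof}

Let $G(K,x)$ be the set of vectors
\[
\frac{\nabla p(x)}{n\sqrt{1-p(x)^2}},\qquad n\ge1,\quad p\in\calP_n\hbox{ real},\quad\|p\|_K\le1,\quad|p(x)|<1.
\]
Its support function is the \emph{Markov metric} $\delta_M(x,y)$. Baran \cite{baran:measure} conjectured that the density of $(dd^cV_K)^d$ in $\intt K$ is $d!$ times the volume of the convex hull of $G(K,x)$, and proved this for symmetric bodies.

If $w(K)$ is the minimal width of $K$, it is known (\cite{KR,RS}; see \cite{revesz}) that
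\begin{equation}\label{eqn:kr}
|\nabla p(x)|\le\frac{2\sqrt2\,n\sqrt{1-p(x)^2}}{w(K)\sqrt{1-\alpha(K,x)^2}}
\end{equation}
for real $p\in\calP_n$ with $\|p\|_K\le1$. R\'ev\'esz and Sarantopoulos \cite{RS} conjectured that $2\sqrt2$ can be replaced by $2$.

\begin{corollary}\label{cor:conj}
\begin{enumerate}[(i)]
\item $\delta_M=\delta_B$ for every convex body in $\RR^d$.
\item Baran's conjecture holds for every convex body in $\RR^d$.
\item The constant $2\sqrt2$ in (\ref{eqn:kr}) is best possible, already for triangles.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from (\ref{eqn:baran}) and Theorem \ref{thm:bernstein}.

By (i), the closed convex hull of $G(K,x)$ is the polar of $\{y\colon\delta_B(x,y)\le1\}$. Theorem 1.1 of \cite{BLMR} states that the density of $(dd^cV_K)^d$ at $x$ is $d!$ times the volume of this polar. This gives (ii).

For (iii), let $K$ be the triangle with vertices $(0,0)$, $(1,0)$, $(0,H)$, so that $w(K)=H/\sqrt{1+H^2}$. Let $x$ have barycentric coordinates $(\beta,\beta,1-2\beta)$ with $0<\beta\le\frac13$, and let $y=(1,0)$. Then $\alpha(K,x)=1-2\beta$, and Lemma \ref{lem:metric} gives $\delta_B(x,y)^2\ge2/\beta$. Hence
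\[
\delta_M(x,y)\,w(K)\sqrt{1-\alpha(K,x)^2}\ \ge\ 2\sqrt2\,\sqrt{1-\beta}\,\frac{H}{\sqrt{1+H^2}}.
\]
The right side tends to $2\sqrt2$ as $\beta\to0$ and $H\to\infty$.
\end{proof}

\begin{remark}\rm
Milev and R\'ev\'esz \cite{MR} computed the upper bound that inscribed ellipses give on the standard simplex, and found that it does not reach the conjectured value. Corollary \ref{cor:conj} shows that their bound is the true one. To our recollection, N.~Naidenov had earlier found polynomials on a triangle with larger gradient than any ridge polynomial. What we claim in (iii) is the exact constant.
\end{remark}

\end{document}
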